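\documentclass{amsart}
\usepackage{amssymb}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Minimizers of the relaxed Hessian energy]{Partial regularity and energy quantization for minimizers of the relaxed Hessian energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the relaxed Hessian energy of maps from a domain of dimension $m\ge5$ into an arbitrary closed manifold $N$. We prove that every minimizer is weakly biharmonic and smooth outside a closed $(m-4)$-rectifiable set of finite measure. Minimizing sequences of smooth maps converge strongly outside such a set, and the density of their defect measure is determined by the least energies of the classes in $\pi_4(N)$. Hong and Yin had obtained partial regularity for particular minimizers into spheres, and rectifiability when $m=5$.
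\end{abstract}
\subjclass{35J48, 49J45, 58E20}
\keywords{relaxed energy, biharmonic maps, partial regularity, defect measure}
\maketitle

\section{Introduction}

Throughout, $\Omega\subset\Real^m$ is a bounded smooth domain with $m\ge5$, and $N\subset\Real^k$ is a smooth closed connected submanifold. The Hessian energy of $u\in W^{2,2}(\Omega,N)$ is
\[
\mathbb H(u)=\int_\Omega\abs{\triangle u}^2dx .
\]
Let $P(y)$ be the orthogonal projection onto $T_yN$. The map $u$ is \emph{weakly biharmonic} if $\int\triangle u\cdot\triangle(P(u)\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega,\Real^k)$. It is \emph{stationary} if it is also critical for variations of the domain. We write $\sing u$ for the complement in $\Omega$ of the largest open set on which $u$ is smooth.

Stationary biharmonic maps satisfy $\HH^{m-4}(\sing u)=0$, by work of Chang, Wang and Yang \cite{CWY}, Wang \cite{W} and Struwe \cite{St}. For minimizers of $\mathbb H$ the singular set has dimension at most $m-5$; see Hong and Wang \cite{HW} and Scheven \cite{Sch}. These theorems do not cover minimization among smooth maps, where the infimum can be strictly larger \cite{HW}. For the Dirichlet energy, the same difficulty led Bethuel, Brezis and Coron \cite{BBC} to the relaxed energy, whose minimizers were studied in \cite{GMS,Lin,GHY}.

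Fix $u_0\in C^\infty(\overline\Omega,N)$. Let $W^{2,2}_{u_0}$ be the set of $u\in W^{2,2}(\Omega,N)$ with $u-u_0\in W^{2,2}_0$, and let $C^\infty_{u_0}$ be the set of its smooth elements.

\begin{defn}
The relaxed energy of $u\in W^{2,2}_{u_0}$ is
\[
F(u)=\inf\Big\{\liminf_{i\to\infty}\mathbb H(u_i)\ :\ u_i\in C^\infty_{u_0},\ u_i\wc u\text{ in }W^{2,2}\Big\}.
\]
\end{defn}

The closest earlier work is that of Hong and Yin \cite{HY}, who took $N=S^n$ and minimized $\mathbb H(u)+\varepsilon\int\abs{\nabla u}^{m+1}$. They showed that the weak limits as $\varepsilon\to0$ minimize $F$, are weakly biharmonic, and are smooth outside a closed set of finite $\HH^{m-4}$ measure. For $m=5$ they also proved that the convergence is strong outside a rectifiable set, and they left the case $m>5$ open.

Our first theorem holds for every minimizer, every target and every dimension.

\begin{thm}\label{thm:first}
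Let $u$ be any minimizer of $F$ in $W^{2,2}_{u_0}$. Then $u$ is weakly biharmonic, $\sing u$ is countably $(m-4)$-rectifiable, and
\begin{equation}\label{eq:main}
c\,\HH^{m-4}(\sing u)\le F(u)-\mathbb H(u)
\end{equation}
with $c=c(m,N)>0$. If $\pi_4(N)=0$, then $\sing u$ has Hausdorff dimension at most $m-5$, and it is discrete when $m=5$.
\end{thm}

This follows from a description of minimizing sequences. For a free homotopy class $\alpha$ of maps $S^4=\Real^4\cup\{\infty\}\to N$, put
\[
I(\alpha)=\inf\Big\{\int_{\Real^4}\abs{\triangle\omega}^2:\ \omega\in\alpha\text{ is smooth and constant near }\infty\Big\}.
\]
Let $\mathcal I(N)$ be the closure of the set of numbers $I(\alpha)$ with $\alpha$ nontrivial.

\begin{thm}\label{thm:second}
Let $u_i$ be any minimizing sequence for $\mathbb H$ in $C^\infty_{u_0}$ such that $u_i\wc u$ in $W^{2,2}$ and
\[
\abs{\triangle u_i}^2dx\wc\abs{\triangle u}^2dx+\nu
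\]
as Radon measures on $\Omega$. Set $\Sigma=\sing u\cup\spt\nu$.

(1) The set $\Sigma$ is relatively closed, $\HH^{m-4}(\Sigma)<\infty$, and $u_i\to u$ strongly in $W^{2,2}_{loc}(\Omega\setminus\Sigma)$. The $r$-neighbourhood of $\{x\in\Sigma:B_r(x)\subset\Omega\}$ has volume at most $Cr^4$, where $C=C(m,N,\Omega,u_0)$.

(2) The set $\Sigma$ is countably $(m-4)$-rectifiable and $\nu=\Theta\,\HH^{m-4}\llcorner\Sigma$ with $\Theta\ge c(m,N)>0$. The varifold $(\Sigma,\Theta)$ is stationary in $\Omega\setminus\sing u$.

(3) For $\HH^{m-4}$-a.e.\ $x\in\Sigma$ we have $\Theta(x)\in\mathcal I(N)$. In particular, $\nu=0$ if $\pi_4(N)=0$.
\end{thm}

The approximating maps of \cite{HY} form a minimizing sequence, and each is a strong limit of maps in $C^\infty_{u_0}$ (Lemmas 2.2 and 2.3 there). So Theorem \ref{thm:second} applies to them and settles the case $m>5$. For spheres the conclusions become explicit.

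\begin{thm}\label{thm:third}
Let $N=S^n$. In the situation of Theorem \ref{thm:second},
\[
64\pi^2\,\HH^{m-4}(\Sigma)\le F(u)-\mathbb H(u).
\]
If $n\notin\{2,3,4\}$, then $\nu=0$. If $n\in\{2,3\}$, then $\Theta$ equals a.e.\ a constant depending only on $n$. If $n=4$, then a.e.\ value of $\Theta$ is the least energy $I_j$ of the maps of some degree $j\ge1$, and $I_1=64\pi^2$.
\end{thm}

These are interior results. We do not decide whether $\HH^{m-4}(\sing u)$ can be positive when $\pi_4(N)\ne0$. Even for the relaxed Dirichlet energy of maps $B^3\to S^2$, the finiteness theorems known to us assume axial symmetry \cite{HLP,DWW}.

The overall plan is the one Lin \cite{Lin} devised for the Dirichlet energy. The main obstacle in the fourth order problem is to construct \emph{smooth} comparison maps, since for $m>5$ a map of small energy may be topologically complicated on spheres and on cells of dimension above four. Lemma \ref{lem:fill} provides them for every $N$. Its proof uses the opening technique of Brezis and Li \cite{BL}, together with the adaptive smoothing and thickening of Bousquet, Ponce and Van Schaftingen \cite{BPV}, which go back in part to Bethuel \cite{Be}. The resulting inequality is iterated as in Hardt and Lin \cite{HL}; Gastel \cite{Ga} treated minimizers of higher order energies into highly connected targets. Our monotonicity formula is a weighted version of the one in \cite{CWY,A1}, with a weight that makes every term nonnegative. The rectifiability argument follows Ambrosio and Soner \cite{AS}.

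Section 2 contains the first variation identities and the monotonicity formula. Section 3 gives the comparison lemma and the small energy theorem. Rectifiability is proved in Section 4. In Section 5 we identify the density and finish the proofs.

\section{Minimizing sequences and a monotonicity formula}

Constants $C$ depend only on $m$ and $N$ unless we say otherwise. Fix $\delta_0>0$ and a smooth compactly supported map $\Pi:\Real^k\to\Real^k$ which is the nearest point projection on the closed $3\delta_0$-neighbourhood of $N$. Fix also $\chi\in C_c^\infty(\Real^k,[0,1])$ with $\chi(y)=1$ for $\abs y\le\delta_0$ and $\chi(y)=0$ for $\abs y\ge2\delta_0$.

We work with $E(w,U)=\int_U\abs{\nabla^2w}^2$. A compactly supported change of $w$ alters $E$ and $\mathbb H$ by the same amount. For bounded $w\in W^{2,2}_{loc}$ and a cut-off function $\eta$, integration by parts gives
\begin{equation}\label{eq:GN}
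\int\eta^4\abs{\nabla w}^4\le C\|w\|_\infty^2\int\big(\eta^4\abs{\nabla^2w}^2+\eta^2\abs{\nabla\eta}^2\abs{\nabla w}^2\big).
\end{equation}

\begin{defn}
Let $U\subset\Real^m$ be open. A pair $(u,\nu)$ belongs to $\MM(U)$ if there are smooth $N$-valued maps $u_i$, defined on any given compact subset of $U$ for large $i$, such that:

(a) $u_i\wc u$ in $W^{2,2}_{loc}(U)$ and $\abs{\nabla^2u_i}^2dx\wc\mu:=\abs{\nabla^2u}^2dx+\nu$;

(b) for every open $U'\Subset U$ there are $\delta_i\to0$ with $E(u_i,U')\le E(v,U')+\delta_i$ for all smooth $N$-valued $v$ satisfying $\{v\ne u_i\}\Subset U'$.

\noindent We say that $u_i$ generates $(u,\nu)$.
\end{defn}

The measure $\nu$ is the limit of $\abs{\nabla^2(u_i-u)}^2dx$. After passing to a subsequence, we always assume that
\[
\partial_{ac}(u_i-u)\cdot\partial_{bc}(u_i-u)\,dx\wc A_{ab}\,\nu ,
\]
where repeated indices are summed. The matrix $A(x)$ is symmetric and nonnegative, with trace one.

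The class $\MM$ is invariant under translations and dilations. It is also compact in the following sense. Suppose that $(u^j,\nu^j)\in\MM(U_j)$, that the $U_j$ exhaust $U$, and that the measures $\mu^j$ are locally uniformly bounded. Then along a subsequence $u^j\wc u$ in $W^{2,2}_{loc}$ and $\mu^j\wc\mu$. A diagonal choice from the generating sequences shows that $(u,\mu-\abs{\nabla^2u}^2dx)\in\MM(U)$.

\begin{lem}\label{lem:min}
The minimizers of $F$ are exactly the weak limits of minimizing sequences for $\mathbb H$ in $C^\infty_{u_0}$. In the situation of Theorem \ref{thm:second}, the sequence $u_i$ generates $(u,\nu)\in\MM(\Omega)$, and $\nu(\Omega)\le F(u)-\mathbb H(u)$.
\end{lem}

\begin{proof}
Let $b$ be the infimum of $\mathbb H$ on $C^\infty_{u_0}$. Then $F\ge b$. Minimizing sequences are bounded in $W^{2,2}$, and their weak limits satisfy $F=b$. Conversely, if $F(u)=b$, there are $u_i\in C^\infty_{u_0}$ with $\|u_i-u\|_{L^2}<1/i$ and $\mathbb H(u_i)<b+1/i$, and then $u_i\wc u$.

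Property (b) holds with $\delta_i=\mathbb H(u_i)-b$. Since $z_i=u_i-u$ tends to zero in $W^{1,2}$, integration by parts shows that $\abs{\nabla^2z_i}^2dx$ and $\abs{\triangle z_i}^2dx$ have the same limit. This gives (a). Finally, $\mathbb H(u)+\nu(\Omega)\le b$ by lower semicontinuity.
\end{proof}

For $\xi\in C_c^\infty(U,\Real^m)$, the derivative of the energy of $w\circ(\mathrm{id}+t\xi)$ at $t=0$ is
\[
S(w,\xi)=\int\big(-\abs{\nabla^2w}^2\dv\xi+4\,w_{ac}\cdot w_{bc}\,\partial_a\xi^b+2\,w_{ac}\cdot w_b\,\partial_{ac}\xi^b\big).
\]

\begin{lem}\label{lem:var}
Let $u_i$ generate $(u,\nu)\in\MM(U)$. For $\varphi\in C_c^\infty(U,\Real^k)$ and $\xi\in C_c^\infty(U,\Real^m)$,
\begin{equation}\label{eq:var}
\int\nabla^2u_i:\nabla^2(P(u_i)\varphi)\to0,\qquad S(u_i,\xi)\to0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:stat}
S(u,\xi)+\int(4A_{ab}-\delta_{ab})\,\partial_a\xi^b\,d\nu=0 .
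\end{equation}
\end{lem}

\begin{proof}
Let $g_i(t)$ be the energy of $\Pi(u_i+t\varphi)$, or of $u_i\circ(\mathrm{id}+t\xi)$, on a fixed $U'\Subset U$ containing the supports. In the second case, change variables by $\mathrm{id}+t\xi$. In both cases the chain rule gives, for $\abs t\le t_0$,
\[
\abs{g_i''(t)}\le C_{\varphi,\xi}\int_{U'}\big(1+\abs{\nabla^2u_i}^2+\abs{\nabla u_i}^4\big),
\]
which is bounded by \eqref{eq:GN}. Since $g_i(t)\ge g_i(0)-\delta_i$, we get $\abs{g_i'(0)}\le\delta_i/t+C't$ for $0<t\le t_0$, with $C'$ independent of $i$. This proves \eqref{eq:var}. Then \eqref{eq:stat} follows because $\nabla u_i\to\nabla u$ in $L^2_{loc}$.
\end{proof}

For $(u,\nu)\in\MM(U)$ and $B_r(x_0)\Subset U$ we write
\[
D(x_0,r)=r^{2-m}\int_{B_r(x_0)}\abs{\nabla u}^2,\qquad \EE(x_0,r)=r^{4-m}\mu(B_r(x_0))+D(x_0,r).
\]
Put $u^r(x)=u(x_0+rx)$ and $\mu^r(G)=r^{4-m}\mu(x_0+rG)$, and define $\nu^r$ in the same way.

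Fix a smooth function $\phi$ on $[0,\infty)$ with $\phi''>0$ on $[0,\frac12)$ and $\phi=0$ on $[\frac12,\infty)$. Then $\phi$ and $-\phi'$ are positive on $[0,\frac12)$. Below, $\phi$, $\phi'$ and $\phi''$ are evaluated at $\abs x^2/2$. Define
\[
\Phi(x_0,r)=\int\phi\,d\mu^r+\int\big(-3\phi'\abs{\nabla u^r}^2+\phi''\abs{x\cdot\nabla u^r}^2\big)dx .
\]

\begin{thm}\label{thm:mono}
For $0<\rho<r$ and $B_r(x_0)\Subset U$,
\begin{equation}\label{eq:mono}
\Phi(x_0,r)-\Phi(x_0,\rho)\ge4\int_\rho^r\int\phi''\abs{x\cdot\nabla u^t}^2dx\,\frac{dt}t .
\end{equation}
In particular, $\EE(x_0,\rho)\le C\EE(x_0,r)$.
\end{thm}

\begin{proof}
Let $w$ be smooth, and put $\mathcal R=x\cdot\nabla$, $f=\mathcal Rw$ and $g=\abs{\nabla w}^2$. For $\xi=\phi\,x$ we compute
\begin{align*}
S(w,\xi)=\int&\big((4-m)\phi-\abs x^2\phi'\big)\abs{\nabla^2w}^2+4\phi'\abs{\nabla f-\nabla w}^2\\
&+2\phi'\big(\mathcal Rg+\triangle w\cdot f\big)+\phi''\big(\mathcal R\abs f^2-2\abs f^2\big).
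\end{align*}
We have $2\nabla f\cdot\nabla w=\mathcal Rg+2g$. Hence $\abs{\nabla f-\nabla w}^2=\abs{\nabla f}^2-\mathcal Rg-g$ and
\[
2\int\phi'\triangle w\cdot f=-\int\phi'(\mathcal Rg+2g)-2\int\phi''\abs f^2 .
\]
Substituting, we obtain
\begin{align*}
S(w,\xi)={}&\int\big((4-m)\phi-\abs x^2\phi'\big)\abs{\nabla^2w}^2-3\phi'(\mathcal Rg+2g)+\phi''\,\mathcal R\abs f^2\\
&-4\int\big(-\phi'\abs{\nabla f}^2+\phi''\abs f^2\big).
\end{align*}
The first line is the derivative at $r=1$ of $\Phi_w(0,r)$, the quantity $\Phi$ formed with $w$ and $\abs{\nabla^2w}^2dx$. Taking $w=u_i^t$ gives
\[
t\frac d{dt}\Phi_{u_i}(x_0,t)\ge S(u_i^t,\xi)+4\int\phi''\abs{x\cdot\nabla u_i^t}^2 .
\]
By \eqref{eq:var}, $S(u_i^t,\xi)\to0$ boundedly for $t\in[\rho,r]$. Integrating in $t$ and letting $i\to\infty$ proves \eqref{eq:mono}. The last assertion follows from $C^{-1}\EE(x_0,r/2)\le\Phi(x_0,r)\le C\EE(x_0,r)$.
\end{proof}

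\section{A comparison lemma and the partial regularity}

Given $p\in N$, $h\in(0,1)$ and $\Lambda\ge h^{-4}$, write
\begin{gather*}
e(w)=\abs{\nabla^2w}^2+\abs{\nabla w}^4+h^{-2}\abs{\nabla w}^2+\Lambda\abs{w-p}^2,\\
e_0(w)=\abs{\nabla w}^4+\abs{w-p}^2 .
\end{gather*}

\begin{lem}\label{lem:fill}
There are $C_1,h_0>0$, and for each $h\in(0,h_0)$ a number $\varepsilon(h)>0$, with the following property. Let $p\in N$, $\Lambda\ge h^{-4}$ and $w\in C^\infty(\overline B_1,N)$ with $\int_{B_1}e_0(w)\le\varepsilon(h)$. Then there are $\rho\in[\frac12,\frac34]$ and $v\in C^\infty(\overline B_1,N)$ such that $v=w$ outside $B_\rho$ and
\[
\int_{B_\rho}e(v)\le C_1h\int_{B_1}e(w).
\]
The constants $C_1$ and $h_0$ depend only on $m$ and $N$, and $\varepsilon(h)$ only on $h$, $m$ and $N$.
\end{lem}

\begin{proof}
We may assume $w\not\equiv p$. Let $L=4\sqrt m$ and $h_0=1/(32L)$. Consider the shells $\mathcal A_j=B_\rho\setminus B_{\rho-(5+j)Lh}$ for $0\le j\le3$. By Fubini's theorem we can fix $\rho\in[\frac12,\frac34]$ with
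\begin{equation}\label{eq:shell}
\int_{\mathcal A_3}e(w)\le Ch\int_{B_1}e(w).
\end{equation}
For $j=1,2,3$ take $t_j\in C_c^\infty(B_{\rho-(2j-2)Lh},[0,1])$, equal to $1$ on $B_{\rho-(2j-1)Lh}$, with $\abs{\nabla t_j}\le2/(Lh)$ and $\abs{\nabla^2t_j}\le Ch^{-2}$.

Let $Q=[0,1]^m$. For $s\ge0$, let $K_s$ be the set of $y\in\Real^m$ having at least $m-4$ coordinates at distance at most $s$ from $\mathbb Z$. Thus $K_0$ is the $4$-skeleton of the unit grid.

\smallskip
{\bf Step one: an averaging estimate.}
Let $X$ be a smooth $\mathbb Z^m$-periodic vector field with $\abs X\le\sqrt m$, and let $t$ be one of the $t_j$. Put
\[
\Psi_a(x)=x+h\,t(x)X(x/h-a),\qquad G_X=1+\abs{\nabla X}^4+\abs{\nabla^2X}^2 .
\]
For any smooth map $f$, the chain rule gives
\begin{equation}\label{eq:chain}
e(f\circ\Psi_a)(x)\le C\,G_X(x/h-a)\,e(f)(\Psi_a(x)),
\end{equation}
and the same holds for $e_0$. For fixed $y$, the map $x\mapsto x+h\,t(x)X(y)$ is a diffeomorphism of $B_\rho$ with Jacobian at least $\frac12$. It moves points by at most $Lh$, so it sends $\mathcal A_j$ into $\mathcal A_{j+1}$. We integrate \eqref{eq:chain} first in $a$, substitute $y=x/h-a$ using periodicity, and then integrate in $x$. The result is
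\begin{equation}\label{eq:avg}
\int_Q\int_{\mathcal A_j}e(f\circ\Psi_a)\,dx\,da\le C\int_QG_X\int_{\mathcal A_{j+1}}e(f).
\end{equation}
The same inequality holds for $e_0$, with $B_\rho$ in place of both shells.

\smallskip
{\bf Step two: reduction to four variables near the skeleton.}
Fix a smooth function $\tau$ with $\tau(s+1)=\tau(s)+1$, $\abs{\tau(s)-s}\le1$, and $\tau=0$ on $[-\frac14,\frac14]$. Apply Step one with $X_j(y)=\tau(y_j)-y_j$ and $t=t_1$. By Chebyshev's inequality there is $a\in Q$ such that $w_1=w\circ\Psi_a$ satisfies
\begin{equation}\label{eq:w1}
\int_{\mathcal A_2}e(w_1)\le C\int_{\mathcal A_3}e(w),\qquad\int_{B_\rho}e_0(w_1)\le C\varepsilon(h).
\end{equation}
Suppose that $x\in B_{\rho-2Lh}$ and $x/h-a\in K_{1/8}$. Then on $B_{h/8}(x)$ the map $w_1$ depends on only four coordinates. So for $r\le h/16$,
\begin{equation}\label{eq:morrey}
r^{4-m}\int_{B_r(x)}\abs{\nabla w_1}^4\le Ch^{4-m}\int_{B_{h/8}(x)}\abs{\nabla w_1}^4\le Ch^{4-m}\varepsilon(h).
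\end{equation}

\smallskip
{\bf Step three: making the map constant near the skeleton.}
Fix a smooth periodic function $\zeta:\Real^m\to[0,1]$ which is $1$ on $K_{1/16}$ and $0$ outside $K_{1/8}$. Put $\psi(x)=c\,h\,t_2(x)\zeta(x/h-a)$, where $c=c(m)\le\frac1{16}$ is so small that $\abs{\nabla\psi}\le\frac12$. Define
\[
W(x)=\fint_{B_1}w_1(x+\psi(x)y)\,dy .
\]
This map is smooth. Each map $x\mapsto x+\psi(x)y$ is a diffeomorphism of $B_\rho$ with Jacobian at least $\frac12$, and $\abs{\nabla^2\psi}\le C/h$. Hence Jensen's inequality gives $\int_{\mathcal A_1}e(W)\le C\int_{\mathcal A_2}e(w_1)$.

By the Poincar\'e inequality and \eqref{eq:morrey}, $\dist(W,N)^4\le Ch^{4-m}\varepsilon(h)$ everywhere. By \eqref{eq:w1}, $\abs{W-p}^2\le Ch^{-m}\varepsilon(h)$ wherever $\psi=ch$. We choose $\varepsilon(h)$ so that both distances are at most $\delta_0$. Then
\[
w_2=\Pi\big(W-t_2\,\chi(W-p)\,(W-p)\big)
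\]
is a smooth map into $N$ which equals $w$ outside $B_\rho$. Since $\Lambda\ge h^{-4}$, we have $e(w_2)\le Ce(W)$ pointwise, so
\begin{equation}\label{eq:w2}
\int_{\mathcal A_1}e(w_2)\le C\int_{\mathcal A_2}e(w_1).
\end{equation}
Moreover,
\begin{equation}\label{eq:const}
w_2(x)=p\qquad\text{if }x\in B_{\rho-3Lh}\text{ and }x/h-a\in K_{1/16}.
\end{equation}

\smallskip
{\bf Step four: pushing almost all points to the skeleton.}
For $\kappa\in[0,1]$ let
\[
\lambda_\kappa(y)=10\sum_J\Big(\kappa^2+\sum_{j\in J}\cos^2\pi y_j\Big)^{-1/2},
\]
where $J$ runs over the five-element subsets of $\{1,\dots,m\}$. Then $4<\lambda_\kappa\le\lambda_0$, $\abs{\nabla\lambda_\kappa}\le C\lambda_\kappa^2$ and $\abs{\nabla^2\lambda_\kappa}\le C\lambda_\kappa^3$. Also $\lambda_0\in L^4(Q)$, because $\abs y^{-4}$ is locally integrable in $\Real^5$.

Fix a smooth $\vartheta:\Real\to[0,1]$ with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta=1$ on $[1,\infty)$. For $\kappa>0$ define $Y:\Real^m\to\Real^m$ by
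\[
Y_j(y)=n+\vartheta\big(\lambda_\kappa(y)(y_j-n-\tfrac12)\big)\qquad\text{for }y_j\in[n,n+1],\ n\in\mathbb Z .
\]
Since $\lambda_\kappa>4$, the map $Y$ is smooth. The field $X=Y-\mathrm{id}$ is periodic, $\abs X\le\sqrt m$, and $G_X\le C\lambda_0^4$.

If $Y_j(y)\notin\mathbb Z$, then $\abs{\cos\pi y_j}\le\pi/\lambda_\kappa(y)$. If this happens for five indices, then $100\le\kappa^2\lambda_\kappa^2+5\pi^2$, and so $\lambda_\kappa\ge1/\kappa$. Therefore $Y(y)\in K_0$ for all $y$ outside the closed set $T_\kappa=\{\lambda_\kappa\ge1/\kappa\}$. The measure of $T_\kappa\cap Q$ tends to zero with $\kappa$.

Apply Step one with this $X$ and $t=t_3$. For each $\kappa>0$, \eqref{eq:avg} provides $b\in a+[0,\frac1{16}]^m$ such that $v=w_2\circ\Psi_b$ satisfies
\begin{equation}\label{eq:v}
\int_{\mathcal A_0}e(v)\le C\int_{\mathcal A_1}e(w_2),
\end{equation}
with $C$ independent of $\kappa$. For $x\in B_{\rho-5Lh}$ we have $\Psi_b(x)=h(b+Y(x/h-b))\in B_{\rho-4Lh}$. By \eqref{eq:const}, $v(x)=p$ unless $x/h-b\in T_\kappa$. So \eqref{eq:chain} gives
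\[
\int_{B_{\rho-5Lh}}e(v)\le C\sup_{B_\rho}e(w_2)\int_{T_\kappa\cap Q}\lambda_0^4 .
\]
The map $w_2$ does not depend on $\kappa$. We may therefore choose $\kappa$ so that the right side is at most $h\int_{B_1}e(w)$. Combining this with \eqref{eq:v}, \eqref{eq:w2}, \eqref{eq:w1} and \eqref{eq:shell} finishes the proof.
\end{proof}

\begin{lem}\label{lem:decay}
There are $\varepsilon_1>0$ and $l\in\mathbb N$, depending only on $m$ and $N$, with the following property. If $(u,\nu)\in\MM(U)$, $B_r(x)\Subset U$ and $\EE(x,r)\le\varepsilon_1$, then $\EE(x,4^{-l}r)\le\frac12\EE(x,r)$.
\end{lem}

\begin{proof}
We first show that there is $\varepsilon'>0$ such that
\begin{equation}\label{eq:hybrid}
\EE(x,r)\le\varepsilon'\quad\Longrightarrow\quad\EE(x,r/4)\le\tfrac1{16}\EE(x,r)+CD(x,r).
\end{equation}
Take $x=0$ and $r=2$. Let $p\in N$ be a point nearest to the mean of $u$ on $B_2$. Then $\int_{B_2}\abs{u-p}^2\le CD(0,2)$. By \eqref{eq:GN}, a generating sequence satisfies
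\[
\limsup_i\int_{B_1}\big(\abs{\nabla^2u_i}^2+\abs{\nabla u_i}^4\big)\le C\EE(0,2).
\]
If $\varepsilon'$ is small in terms of $h$, Lemma \ref{lem:fill} applies to $u_i$ for large $i$, with $\Lambda=h^{-4}$. Property (b) then yields
\[
\mu(B_{1/2})\le Ch\,\EE(0,2)+Ch^{-3}D(0,2).
\]
Fixing $h$ small proves \eqref{eq:hybrid}.

The integer $l$ will be fixed below. Suppose that no $\varepsilon_1$ works for it. After scaling, there are pairs $(u^j,\nu^j)$ with $\EE_j(0,1)=\sigma_j^2\to0$ and $\EE_j(0,4^{-l})>\sigma_j^2/2$. Choose $p_j\in N$ nearest to the mean of $u^j$ on $B_1$. Along a subsequence $p_j\to p$, and $z_j=(u^j-p_j)/\sigma_j$ converges to some $z$, weakly in $W^{2,2}(B_1)$ and strongly in $W^{1,2}(B_1)$.

Since $\abs{(1-P(p_j))(u^j-p_j)}\le C\abs{u^j-p_j}^2$, the map $z$ takes values in $T_pN$. Expanding $\nabla^2(P(u_i)\varphi)$ in \eqref{eq:var} and using \eqref{eq:GN}, we find
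\[
\Big|\int\nabla^2u^j:P(u^j)\nabla^2\varphi\Big|\le C_\varphi\sigma_j^2\qquad\text{for }\varphi\in C_c^\infty(B_1,\Real^k).
\]
Hence $\triangle^2z=0$. The interior estimate for biharmonic functions gives $\lim_j\sigma_j^{-2}D_j(0,r)\le Cr^2$ for $r\le1$.

For each fixed $s$ we have $\EE_j(0,4^{-s})\to0$, so \eqref{eq:hybrid} applies at that scale. Thus the numbers $a_s=\limsup_j\sigma_j^{-2}\EE_j(0,4^{-s})$ satisfy $a_0=1$ and $a_{s+1}\le a_s/16+C16^{-s}$. It follows that $a_l\le C(l+1)16^{-l}$, with $C=C(m,N)$. We fix $l$ so that this bound is less than $\frac12$, and obtain a contradiction.
\end{proof}

We shall use the small energy theorem of Wang \cite{W}, in the form given by Struwe \cite{St}: \emph{there is $\varepsilon_*(m,N)>0$ such that a stationary biharmonic map $u:B_2\to N$ with $\int_{B_2}(\abs{\nabla^2u}^2+\abs{\nabla u}^4)\le\varepsilon_*$ is smooth near the origin.}

\begin{prop}\label{prop:eps}
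There is $\varepsilon_0=\varepsilon_0(m,N)>0$ with the following property. If $(u,\nu)\in\MM(U)$, $B_r(x)\subset U$ and $\mu(B_r(x))\le\varepsilon_0r^{m-4}$, then in a neighbourhood of $x$ the measure $\nu$ vanishes and $u$ is a smooth biharmonic map.
\end{prop}

\begin{proof}
{\bf Step one: continuity.}
Take $x=0$, $r=1$ and $\varepsilon_0\le1$. Since $u$ is bounded, interpolation bounds the mean of $\nabla u$ on $B_{1/2}$ by $C$. The Poincar\'e inequality for $\nabla u$ then gives
\[
\EE(0,\theta)\le C\theta^2+C\theta^{2-m}\varepsilon_0\qquad\text{for }\theta<\tfrac12 .
\]
Choose $\theta$, and then $\varepsilon_0$, so that $\EE(0,\theta)\le2^{2-m}\varepsilon_1$. Then $\EE(y,\theta/2)\le\varepsilon_1$ for all $y\in B_{\theta/2}$. Iterating Lemma \ref{lem:decay}, we find $\gamma>0$ with
\begin{equation}\label{eq:holder}
\EE(y,s)\le Cs^{2\gamma}\qquad\text{for }y\in B_{\theta/2},\ s\le\theta/2 .
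\end{equation}
By Morrey's lemma, $u$ is continuous in $B_{\theta/2}$.

\smallskip
{\bf Step two: a composition estimate.}
Write $e_1(w)=\abs{\nabla^2w}^2+\abs{\nabla w}^4$. Let $R(z,q)$ be a smooth map with bounded derivatives and $R(0,q)\equiv0$. Suppose that $q_i$ converges in $W^{2,2}\cap W^{1,4}(B_1)$. Suppose also that $z_i$ is bounded in $L^\infty\cap W^{2,2}\cap W^{1,4}(B_1)$ and tends to zero in $L^2$. We claim that for any measurable sets $G_i\subset B_1$,
\begin{equation}\label{eq:comp}
\int_{G_i}e_1(R(z_i,q_i))\le C_R\int_{G_i}e_1(z_i)+o(1).
\end{equation}
Indeed, the first and second derivatives of $R$ in $q$ are $O(\abs z)$, so
\[
e_1(R(z_i,q_i))\le C_R\big(e_1(z_i)+\abs{\nabla z_i}^2\abs{\nabla q_i}^2+\abs{z_i}^2e_1(q_i)\big).
\]
The middle term tends to zero in $L^1$, because $\abs{\nabla z_i}^2\wc0$ in $L^2$ while $\abs{\nabla q_i}^2$ converges in $L^2$. The last term tends to zero in $L^1$ by equi-integrability.

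\smallskip
{\bf Step three: the defect measure vanishes.}
Fix $y\in B_{\theta/2}$ and put $p=u(y)$. In this step constants may depend on $p$. For $q$ in a small neighbourhood $\mathcal O$ of $p$ in $N$, the map $\Gamma_q=\Pi(\,\cdot+q-p)$ is a diffeomorphism of $N$ with $\Gamma_q(p)=q$. Shrinking $\mathcal O$, we can choose a smooth compactly supported map $\Xi$ on $\Real^k\times\Real^k$ with $\Xi(\cdot,q)=\Gamma_q^{-1}$ on $N$ for $q\in\mathcal O$.

Let $h<h_0$ be a constant to be chosen. Rescale a small ball $B_s(y)$ to $B_2$. By Step one, if $s$ is small enough then $u(\overline B_2)\subset\mathcal O$ and $\nu(B_2)$ is as small as we wish. By mollification and projection, choose smooth maps $q_i:B_2\to\mathcal O$ converging to $u$ in $C^0\cap W^{2,2}\cap W^{1,4}$. Put $z_i=u_i-q_i$ and $w_i=\Xi(u_i,q_i)$. Then
\[
w_i-p=\Xi(q_i+z_i,q_i)-\Xi(q_i,q_i).
\]
By \eqref{eq:GN} and \eqref{eq:comp}, $\limsup\int_{B_1}e_1(w_i)\le C\nu(B_2)$. Also $w_i\to p$ in $W^{1,2}(B_1)$.

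Choose $\Lambda_i\to\infty$ with $\Lambda_i\int_{B_1}\abs{w_i-p}^2\to0$. For large $i$, Lemma \ref{lem:fill} applied to $w_i$ with $\Lambda=\Lambda_i$ gives $\rho_i$ and $v_i$ such that
\[
\int_{B_{\rho_i}}e_1(v_i)\le Ch\,\nu(B_2)+o(1),\qquad v_i\to p\ \text{ in }L^2(B_1).
\]
The smooth map $\Gamma_{q_i}(v_i)$ agrees with $u_i$ outside $B_{\rho_i}$. Write it as $q_i+\tilde z_i$, so that $\tilde z_i=\Pi(q_i+v_i-p)-\Pi(q_i)$. By \eqref{eq:comp}, $E(\tilde z_i,B_{\rho_i})\le Ch\,\nu(B_2)+o(1)$, and $\tilde z_i\wc0$ in $W^{2,2}(B_1)$. Property (b) now gives
\[
E(z_i,B_{\rho_i})\le E(\tilde z_i,B_{\rho_i})+2\int_{B_1}\nabla^2q_i:\nabla^2(\tilde z_i-z_i)+o(1).
\]
The integral tends to zero, so $\nu(B_{1/2})\le Ch\,\nu(B_2)$.

We choose $h$ with $Ch\le4^{-m-1}$. In the original variables we have shown that $\nu(B_{s/4}(y))\le4^{-m-1}\nu(B_s(y))$ for all small $s$. Hence $s^{-m}\nu(B_s(y))\to0$. This holds at every $y\in B_{\theta/2}$, so $\nu(B_{\theta/2})=0$.

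\smallskip
{\bf Step four: smoothness.}
By Step three and \eqref{eq:GN}, $u_i\to u$ in $W^{2,2}_{loc}\cap W^{1,4}_{loc}(B_{\theta/2})$. Lemma \ref{lem:var} shows that $u$ is a stationary biharmonic map there. By \eqref{eq:holder} and \eqref{eq:GN}, the small energy theorem applies on small balls.
\end{proof}

For $(u,\nu)\in\MM(U)$ let $\Sigma=\sing u\cup\spt\nu$. Near a point outside $\Sigma$ we have $\mu(B_r)=O(r^m)$. So Proposition \ref{prop:eps} shows that $u$ is biharmonic in $U\setminus\Sigma$, and that
\begin{equation}\label{eq:sigma}
\Sigma=\{x\in U:\ \mu(B_r(x))>\varepsilon_0r^{m-4}\text{ whenever }B_r(x)\subset U\}.
\end{equation}

\begin{prop}\label{prop:size}
Let $(u,\nu)\in\MM(U)$. Then $\HH^{m-4}(\Sigma)\le C\mu(U)$, and the $r$-neighbourhood of $\{x\in\Sigma:B_r(x)\subset U\}$ has volume at most $C\mu(U)r^4$. The map $u$ is weakly biharmonic in $U$.
\end{prop}

\begin{proof}
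By \eqref{eq:sigma}, a maximal disjoint family of balls $B_r(x_j)\subset U$ centred on $\Sigma$ has at most $\varepsilon_0^{-1}r^{4-m}\mu(U)$ members. The balls $B_{3r}(x_j)$ cover the neighbourhood in question. This proves both bounds.

For the last assertion we may shrink $U$ and assume $\mu(U)<\infty$. Given $\varphi\in C_c^\infty(U,\Real^k)$, choose cut-off functions $\eta_r$ equal to $1$ near $\Sigma\cap\spt\varphi$ and supported in the $r$-neighbourhood of this set, with $\abs{\nabla^j\eta_r}\le Cr^{-j}$ for $j\le2$. Since $u$ is biharmonic off $\Sigma$,
\[
\int\triangle u\cdot\triangle(P(u)\varphi)=\int\triangle u\cdot\triangle(P(u)\eta_r\varphi).
\]
By the volume bound, $\eta_r$ is bounded in $W^{2,2}\cap W^{1,4}$. So $\triangle(P(u)\eta_r\varphi)$ is bounded in $L^2$, and it is supported in a set of measure $O(r^4)$. The right side therefore tends to zero as $r\to0$.
\end{proof}

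\section{The rectifiability of the defect measure}

We use the following criterion \cite[\S11]{Si}. \emph{Suppose that at $\nu$-a.e.\ point $x$ the rescalings $\nu^r$ of a Radon measure $\nu$ converge as $r\to0$ to $\Theta(x)\HH^{m-4}\llcorner V_x$, where $V_x$ is an $(m-4)$-plane and $0<\Theta(x)<\infty$. Then the set $M$ of such points is countably $(m-4)$-rectifiable, and $\nu=\Theta\,\HH^{m-4}\llcorner M$.}

\begin{prop}\label{prop:rect}
Let $(u,\nu)\in\MM(U)$. Then $\Sigma$ is countably $(m-4)$-rectifiable and $\nu=\Theta\,\HH^{m-4}\llcorner\Sigma$ with $\Theta\ge c(m,N)>0$. At $\HH^{m-4}$-a.e.\ $x_0\in\Sigma$, with approximate tangent plane $V$, the following hold:

(1) $4A(x_0)$ is the orthogonal projection onto $V^\perp$;

(2) $(p,\Theta(x_0)\HH^{m-4}\llcorner V)\in\MM(\Real^m)$ for some constant map $p\in N$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:mono}, $r^{4-m}\nu(B_r(x))$ is locally bounded, so $\nu\ll\HH^{m-4}$. Since the integrand below is locally integrable, $\HH^{m-4}$-a.e.\ point $x_0$ satisfies
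\begin{equation}\label{eq:good}
r^{4-m}\int_{B_r(x_0)}\big(\abs{\nabla^2u}^2+\abs{\nabla u}^4\big)\to0\qquad\text{as }r\to0 .
\end{equation}
At such a point $D(x_0,r)\to0$, by H\"older's inequality. If also $x_0\in\Sigma$, then $\liminf_{r\to0}r^{4-m}\nu(B_r(x_0))\ge\varepsilon_0$ by \eqref{eq:sigma}. Hence $\nu$ and $\HH^{m-4}\llcorner\Sigma$ have the same null sets.

Let $x_0\in\Sigma$ satisfy \eqref{eq:good} and be a Lebesgue point of $A$ with respect to $\nu$. Put $A_0=A(x_0)$. Let $\nu_*$ be the limit of $\nu^{r_j}$ for some $r_j\to0$. Then $\nu_*(\overline B_r)\ge\varepsilon_0r^{m-4}$ for all $r>0$, so $0\in\spt\nu_*$. By \eqref{eq:good} we have $S(u^{r_j},\xi)\to0$, and \eqref{eq:stat} becomes
\begin{equation}\label{eq:blow}
\int(4A_0-\mathrm{Id}):\nabla\xi\,d\nu_*=0\qquad\text{for all }\xi\in C_c^\infty(\Real^m,\Real^m).
\end{equation}
Thus $\nu_*$ is invariant under translations along the range $V$ of $\mathrm{Id}-4A_0$. In particular $V\subset\spt\nu_*$.

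The limit $\Phi_0=\lim_{r\to0}\Phi(x_0,r)$ exists by Theorem \ref{thm:mono}. By \eqref{eq:good},
\begin{equation}\label{eq:dens}
r^{4-m}\int\phi\Big(\frac{\abs x^2}{2r^2}\Big)d\nu_*=\Phi_0\qquad\text{for all }r>0 .
\end{equation}
Insert $\xi=\phi(\abs x^2/2r^2)\,x$ in \eqref{eq:blow}, and compare with the derivative of \eqref{eq:dens} in $r$. This gives
\[
\int\phi'\Big(\frac{\abs x^2}{2r^2}\Big)\,(A_0x\cdot x)\,d\nu_*=0\qquad\text{for all }r>0 .
\]
Since $A_0\ge0$ and $\phi'<0$ on $[0,\frac12)$, we conclude that $\spt\nu_*\subset\ker A_0$. Therefore
\[
V\subset\spt\nu_*\subset\ker A_0\subset V .
\]
So $A_0$ vanishes on $V$ and equals $\frac14\mathrm{Id}$ on $V^\perp=\ker(\mathrm{Id}-4A_0)$. As $A_0$ has trace one, $\dim V^\perp=4$. This proves (1).

It follows that $\nu_*=\Theta\,\HH^{m-4}\llcorner V$. The constant $\Theta$ is determined by \eqref{eq:dens}, and it is at least $c(m,N)$. Neither $V$ nor $\Theta$ depends on the sequence $r_j$, so the criterion applies. Finally, $\mu^{r_j}\wc\nu_*$, and a subsequence of $u^{r_j}$ converges to a constant. The compactness of $\MM$ gives (2).
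\end{proof}

\section{The density of the defect measure}

We write $x=(y,z)\in\Real^{m-4}\times\Real^4$, and denote balls in the two factors by $B'_r$ and $B^4_r$. For $0<\delta<\frac18$ put $Z_\delta=B'_{1-\delta}\times B^4_1$.

We first note that the base point plays no role in $I(\alpha)$. Let $\gamma:[0,1]\to N$ be a smooth path which is constant near its ends. The map $\gamma(L^{-1}\log\abs z-1)$ on $\{e^L\le\abs z\le e^{2L}\}$ has energy $O(1/L)$. So a path can be attached at infinity at arbitrarily small cost. Hence, if $\omega\in\alpha$ is smooth and equals $p$ near infinity, there are maps with energy arbitrarily close to $I(\alpha)$ which are joined to $\omega$ by a smooth homotopy equal to $p$ outside a compact set.

\begin{lem}\label{lem:cyl}
Let $p\in N$ and $\omega_i\in C^\infty(\overline B{}^4_1,N)$. Suppose that $E(\omega_i,B_1^4)\le M$ and
\begin{equation}\label{eq:conc}
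\int_{B^4_1}\big(\abs z^2\abs{\nabla^2\omega_i}^2+\abs{\nabla\omega_i}^2+\abs{\omega_i-p}^2\big)\to0 .
\end{equation}
Fix $\delta\in(0,\frac18)$. For large $i$ there are classes $\alpha_i$ and smooth maps $v_i:Z_\delta\to N$, equal to $\omega_i(z)$ near $\partial Z_\delta$, such that
\begin{gather*}
I(\alpha_i)\le E(\omega_i,B_1^4)+o(1),\\
E(v_i,Z_\delta)\le\abs{B_1'}I(\alpha_i)+CM\delta+o(1).
\end{gather*}
\end{lem}

\begin{proof}
On $\{\frac1{32}<\abs z<1\}$ we have $\omega_i\to p$ in $W^{2,2}$, hence in $W^{1,4}$. Take a cut-off function $\zeta$ supported in $\{\frac1{16}<\abs z<\frac12\}$ and equal to $1$ on $\{\frac18\le\abs z\le\frac14\}$. Take $0<c\le\frac1{32}$ with $c\abs{\nabla\zeta}\le\frac12$. For $s\in[0,1]$ set
\begin{gather*}
W_i(s,z)=\fint_{B^4_1}\omega_i(z+cs\zeta(z)b)\,db,\\
G_i=\Pi\big(W_i-s\zeta\,\chi(W_i-p)(W_i-p)\big).
\end{gather*}
By the Poincar\'e inequality in $\Real^4$, $\dist(W_i,N)\to0$ uniformly. Also $W_i(1,\cdot)\to p$ uniformly on $\{\zeta=1\}$. So for large $i$ the map $G_i$ is smooth and $N$-valued. It equals $\omega_i(z)$ when $s\zeta(z)=0$, and $G_i(1,z)=p$ for $\frac18\le\abs z\le\frac14$. As in Step three of Lemma \ref{lem:fill},
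\begin{equation}\label{eq:G}
\sup_s\int_{\{1/16<\abs z<1\}}\big(\abs{\nabla^2_{s,z}G_i}^2+\abs{\nabla_{s,z}G_i}^2\big)dz\to0 .
\end{equation}

Let $\hat\omega_i$ equal $G_i(1,\cdot)$ on $B^4_{1/4}$ and $p$ elsewhere, and let $\alpha_i$ be its class. By \eqref{eq:G}, the maps $\hat\omega_i$ satisfy \eqref{eq:conc}, and
\[
I(\alpha_i)\le E(\hat\omega_i,\Real^4)\le E(\omega_i,B_1^4)+o(1).
\]
Choose a smooth homotopy $g_i:[0,1]\times\Real^4\to N$, equal to $p$ for $\abs z\ge R_i\ge1$, with $g_i(0,\cdot)=\hat\omega_i$ and $E(g_i(1,\cdot),\Real^4)\le I(\alpha_i)+1/i$.

Let $\beta:\Real\to[0,1]$ be smooth, with $\beta=0$ on $(-\infty,\frac14]$ and $\beta=1$ on $[\frac34,\infty)$. Take parameters $0<\delta'\le\delta$ and $0<\lambda_*\le1/(8R_i)$. Put $\ell=1-\delta-\abs y$ and $\lambda(y)=1-(1-\lambda_*)\beta(\ell/\delta-1)$. Define
\[
v_i(y,z)=\begin{cases}
G_i\big(\beta(\ell/\delta),z\big)&\text{if }\ell\le\delta\text{ or }\abs z\ge\frac14,\\[2pt]
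g_i\big(\beta((\ell-2\delta)/\delta'),\,z/\lambda(y)\big)&\text{if }\ell\ge\delta\text{ and }\abs z\le\frac14 .
\end{cases}
\]
The two formulas agree for $\ell$ near $\delta$ and $\abs z\le\frac14$. Both give $p$ when $\ell\ge\delta$ and $\frac18\le\abs z\le\frac14$. Hence $v_i$ is smooth, and it equals $\omega_i(z)$ near $\partial Z_\delta$.

By \eqref{eq:G}, the first region carries energy at most $CM\delta+o(1)$. We split the second region into three parts.

For $\delta\le\ell\le2\delta$ we have $v_i=\hat\omega_i(z/\lambda(y))$. By scale invariance, $\nabla_z^2v_i$ contributes at most $CM\delta+o(1)$. With $\tilde z=z/\lambda$,
\[
\abs{\nabla\nabla_yv_i}\le C_\delta\lambda^{-2}\big(\abs{\tilde z}\abs{\nabla^2\hat\omega_i(\tilde z)}+\abs{\nabla\hat\omega_i(\tilde z)}\big).
\]
Since $dz=\lambda^4d\tilde z$, \eqref{eq:conc} shows that these derivatives contribute $o(1)$, uniformly in $\lambda_*$.

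For $2\delta\le\ell\le2\delta+\delta'$ we have $\lambda=\lambda_*$, and the energy is at most
\[
C\delta'\max_sE(g_i(s,\cdot),\Real^4)+C(i,\delta')\lambda_*^2 .
\]
For each $i$ we choose first $\delta'$ and then $\lambda_*$ so that this is less than $1/i$.

For $\ell\ge2\delta+\delta'$ we have $v_i=g_i(1,z/\lambda_*)$, and the energy is at most $\abs{B_1'}(I(\alpha_i)+1/i)$. Adding these contributions proves the lemma.
\end{proof}

\begin{prop}\label{prop:quant}
Let $V$ be an $(m-4)$-plane, $p\in N$ and $\Theta>0$. If $(p,\Theta\,\HH^{m-4}\llcorner V)\in\MM(\Real^m)$, then $\Theta\in\mathcal I(N)$.
\end{prop}

\begin{proof}
We may take $V=\{z=0\}$. Let $u_i$ generate the pair. Then $u_i\to p$ in $W^{1,2}_{loc}$. Proposition \ref{prop:rect}(1), applied to this pair, gives $\nabla\nabla_yu_i\to0$ in $L^2_{loc}$. In this proof constants may depend on $\Theta$.

Fix $\delta\in(0,\frac18)$. Let $Z=B_1'\times B_2^4$, and take $t\in C_c^\infty(Z,[0,1])$ with $t=1$ on $Z_\delta$. For $a\in B_1'$ put
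\[
\Psi_a(y,z)=\big(a+(1-t(y,z))y,\ z\big),\qquad u_i^a=u_i\circ\Psi_a .
\]
Then $u_i^a(y,z)=u_i(a+y,z)$ near $\partial Z$, and $u_i^a(y,z)=u_i(a,z)$ on $Z_\delta$. Moreover,
\[
\abs{\nabla^2u_i^a}^2\le\Big(2\abs{\nabla_z^2u_i}^2+C_\delta\abs{\nabla\nabla_yu_i}^2+C_\delta\abs{\nabla u_i}^2\Big)\circ\Psi_a .
\]
For $f\ge0$ and $(y,z)\in Z$ we have $\int_{B_1'}f(\Psi_a(y,z))\,da\le\int_{B_2'}f(y',z)\,dy'$. Since the energy of $u_i$ concentrates on $V$, it follows that
\[
\limsup_i\fint_{B_1'}E(u_i^a,Z\setminus Z_\delta)\,da\le C\delta .
\]
We also have $\limsup_i\fint_{B_1'}E(u_i(a,\cdot),B_1^4)\,da\le\Theta$. Let $s_i(a)$ be the integral in \eqref{eq:conc} for the slice $u_i(a,\cdot)$. Then $\fint s_i\,da\to0$, so there are $\Lambda_i\to\infty$ with $\Lambda_i\fint s_i\,da\to0$.

We can therefore choose $a_i\in B_1'$ such that $\omega_i=u_i(a_i,\cdot)$ satisfies
\[
E(\omega_i,B_1^4)+\delta^{-1/2}E(u_i^{a_i},Z\setminus Z_\delta)+\Lambda_is_i(a_i)\le\Theta+C\delta^{1/2}+o(1).
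\]
In particular Lemma \ref{lem:cyl} applies, and
\[
\limsup_iI(\alpha_i)\le\Theta+C\delta^{1/2}.
\]
The map equal to $v_i$ on $Z_\delta$ and to $u_i^{a_i}$ on $Z\setminus Z_\delta$ is a smooth competitor for $u_i(a_i+y,z)$ on $Z$. Passing to a subsequence along which $a_i$ converges, and using (b), we obtain
\[
\abs{B_1'}\,\Theta\le\liminf_iE\big(u_i,(a_i,0)+Z\big)\le\abs{B_1'}\liminf_iI(\alpha_i)+C\delta^{1/2}.
\]
Since $\delta$ is arbitrary, $\Theta$ is a limit of numbers $I(\alpha)$. The trivial class has $I=0$ and $\Theta>0$, so $\Theta\in\mathcal I(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By Lemma \ref{lem:min}, $(u,\nu)\in\MM(\Omega)$, and $\mu(\Omega)$ is bounded in terms of the data. Part (1) follows from Proposition \ref{prop:size} and the fact that $\nu=0$ off $\Sigma$.

The first assertion of (2) is Proposition \ref{prop:rect}. By the same proposition, \eqref{eq:stat} reads
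\[
\int\dv_\Sigma\xi\,d\nu=S(u,\xi).
\]
If $\xi$ is supported where $u$ is smooth, then testing the biharmonic map equation with $\varphi=\xi\cdot\nabla u$ gives $S(u,\xi)=0$. So the varifold is stationary there.

Part (3) follows from Propositions \ref{prop:rect}(2) and \ref{prop:quant}. If $\pi_4(N)=0$, then $\mathcal I(N)$ is empty, so $\HH^{m-4}(\Sigma)=0$ and $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By Lemma \ref{lem:min}, $u$ is the weak limit of a sequence as in Theorem \ref{thm:second}. It is weakly biharmonic by Proposition \ref{prop:size}. Its singular set lies in the rectifiable set $\Sigma$, and
\[
c\,\HH^{m-4}(\Sigma)\le\nu(\Omega)\le F(u)-\mathbb H(u).
\]
This proves \eqref{eq:main}.

Now let $\pi_4(N)=0$. Propositions \ref{prop:rect} and \ref{prop:quant} show that \emph{every} pair in $\MM$ has $\nu=0$ and $\HH^{m-4}(\sing u)=0$. Hence the compactness of $\MM$ holds in the strong topology of $W^{2,2}_{loc}$. By \eqref{eq:sigma}, limits of singular points are singular points of the limit map. By Theorem \ref{thm:mono}, tangent maps exist at every point and $\Phi(0,\cdot)$ is constant for them. So \eqref{eq:mono} shows that they are homogeneous of degree zero.

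These are the hypotheses of Federer's dimension reduction \cite[Appendix A]{Si}. If $\sing u$ had dimension greater than $m-5$, the reduction would produce an element of $\MM(\Real^m)$ which is singular along a subspace of dimension at least $m-4$. This is impossible. If $m=5$ and $\sing u$ had an accumulation point in $\Omega$, some tangent map at that point would be singular along a ray, which is again impossible.
\end{proof}

It remains to estimate $I$ for spheres. The next lemma is an application of Hersch's centre of mass argument \cite{He}. The corresponding minimization problem in four dimensions is studied in \cite{A2,GN}; the energy $64\pi^2$ of the stereographic map is computed in \cite{A2}.

\begin{lem}\label{lem:hersch}
For $N=S^n$ and every nontrivial class $\alpha$ we have $I(\alpha)\ge64\pi^2$. Equality holds for $n=4$ and degree $\pm1$.
\end{lem}

\begin{proof}
Let $\omega\in\alpha$ be smooth and constant near infinity, and regard it as a map on $S^4$. By the conformal covariance of the Paneitz operator,
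\[
\int_{\Real^4}\abs{\triangle\omega}^2=\int_{S^4}\big(\abs{\triangle\omega}^2+2\abs{\nabla\omega}^2\big),
\]
and the right side is invariant under M\"obius transformations.

Let $T_a$, $a\in B^5$, be the standard M\"obius transformations of $S^4$, so that $T_a\to a_0$ almost everywhere as $a\to a_0\in S^4$. The map $a\mapsto\fint_{S^4}\omega\circ T_a$ extends continuously to $\overline B{}^5$, with boundary values $\omega$. It must vanish somewhere, since otherwise its normalization would be a null-homotopy of $\omega$. So we may assume that $\omega$ has mean zero.

The first positive eigenvalue of $-\triangle$ on $S^4$ is $4$. Hence the energy is at least $(16+8)\int_{S^4}\abs\omega^2=24\abs{S^4}=64\pi^2$. The identity of $S^4$ has exactly this energy, and it is a limit in $W^{2,2}\cap C^0$ of smooth maps which are constant near the pole. A reflection gives the case of degree $-1$.
\end{proof}

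\begin{proof}[Proof of Theorem \ref{thm:third}]
By Theorem \ref{thm:second}(3) and Lemma \ref{lem:hersch}, $\Theta\ge64\pi^2$ almost everywhere. Together with Lemma \ref{lem:min}, this gives the inequality.

For $n\notin\{2,3,4\}$ we have $\pi_4(S^n)=0$. For $n=2,3$ we have $\pi_4(S^n)=\mathbb Z_2$, so $\mathcal I(S^n)$ is a single point. For $n=4$, the pointwise inequalities $\abs{\triangle\omega}^2\ge\abs{\nabla\omega}^4\ge16\abs{\operatorname{Jac}\omega}$ give $I_j\ge16\abs{S^4}j$. So the set $\{I_j:j\ge1\}$ is closed, and it equals $\mathcal I(S^4)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{A measure theoretic approach to higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 27--49.

\bibitem{A1} G. Angelsberg, \emph{A monotonicity formula for stationary biharmonic maps}, Math. Z. 252 (2006), 287--293.

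\bibitem{A2} G. Angelsberg, \emph{Large solutions for biharmonic maps in four dimensions}, Calc. Var. Partial Differential Equations 30 (2007), 417--447.

\bibitem{Be} F. Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. 167 (1991), 153--206.

\bibitem{BBC} F. Bethuel, H. Brezis and J.-M. Coron, \emph{Relaxed energies for harmonic maps}, in: Variational Methods (Paris, 1988), Birkh\"auser, 1990, 37--52.

\bibitem{BPV} P. Bousquet, A. C. Ponce and J. Van Schaftingen, \emph{Strong density for higher order Sobolev spaces into compact manifolds}, J. Eur. Math. Soc. 17 (2015), 763--817.

\bibitem{BL} H. Brezis and Y. Li, \emph{Topology and Sobolev spaces}, J. Funct. Anal. 183 (2001), 321--369.

\bibitem{CWY} S.-Y. A. Chang, L. Wang and P. C. Yang, \emph{A regularity theory of biharmonic maps}, Comm. Pure Appl. Math. 52 (1999), 1113--1137.

\bibitem{DWW} Z. Dai, H. Wang and W. Wang, \emph{Finiteness of singularities for higher-weight axially symmetric minimizers of the relaxed Dirichlet energy}, arXiv:2611.07414.

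\bibitem{Ga} A. Gastel, \emph{Partial regularity of polyharmonic maps to targets of sufficiently simple topology}, Z. Anal. Anwend. 35 (2016), 397--410.

\bibitem{GN} A. Gastel and A. J. Nerf, \emph{Minimizing sequences for conformally invariant integrals of higher order}, Calc. Var. Partial Differential Equations 47 (2013), 499--521.

\bibitem{GHY} M. Giaquinta, M.-C. Hong and H. Yin, \emph{A new approximation of relaxed energies for harmonic maps and the Faddeev model}, arXiv:0911.4224.

\bibitem{GMS} M. Giaquinta, G. Modica and J. Sou\v cek, \emph{The Dirichlet energy of mappings with values into the sphere}, Manuscripta Math. 65 (1989), 489--507.

\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math. 40 (1987), 555--588.

\bibitem{HLP} R. Hardt, F.-H. Lin and C.-C. Poon, \emph{Axially symmetric harmonic maps minimizing a relaxed energy}, Comm. Pure Appl. Math. 45 (1992), 417--459.

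\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{HW} M.-C. Hong and C. Wang, \emph{Regularity and relaxed problems of minimizing biharmonic maps into spheres}, Calc. Var. Partial Differential Equations 23 (2005), 425--450.

\bibitem{HY} M.-C. Hong and H. Yin, \emph{Partial regularity of a minimizer of the relaxed energy for biharmonic maps}, arXiv:1004.2298.

\bibitem{Lin} F.-H. Lin, \emph{Mapping problems, fundamental groups and defect measures}, Acta Math. Sin. (Engl. Ser.) 15 (1999), 25--52.

\bibitem{Sch} C. Scheven, \emph{Dimension reduction for the singular set of biharmonic maps}, Adv. Calc. Var. 1 (2008), 53--91.

\bibitem{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\bibitem{St} M. Struwe, \emph{Partial regularity for biharmonic maps, revisited}, Calc. Var. Partial Differential Equations 33 (2008), 249--262.

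\bibitem{W} C. Wang, \emph{Stationary biharmonic maps from $\Real^m$ into a Riemannian manifold}, Comm. Pure Appl. Math. 57 (2004), 419--444.

\end{thebibliography}

\end{document}
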